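\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBa}{Theorem B for $g=8$}
\newtheorem*{thmBb}{Theorem B for $g=10,12$}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{comments}{Comments to Sections 2, 3 and 4}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\title[Pointed curves of genus 6, 8, 10 and 12]
{On the rationality and unirationality of moduli spaces of pointed curves
of genus 6, 8, 10 and 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

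\begin{abstract}
We give short proofs that $\M_{6,n}$ is rational for $1\le n\le15$, and that
$\M_{g,n}$ is unirational for $g=8$, $n\le13$ and for $g=10,12$, $n\le3$.
These statements contain both main theorems of Ballico, Casnati and Fontanari.
In genus $6$ and $8$ the upper bounds are sharp.
\end{abstract}
\maketitle

\section{Introduction and notation}

Write $\M_{g,n}$ for the coarse moduli space of smooth complex curves of genus
$g$ with $n$ distinct ordered points. For fixed small $g$, one would like to know
how many points can be marked before this space ceases to be rational or
unirational.

Continuing the work of Logan \cite{Lg} and of Casnati and Fontanari \cite{CF},
Ballico, Casnati and Fontanari \cite{BCF} proved that $\M_{6,n}$ is rational, and
that $\M_{8,n}$, $\M_{10,n}$, $\M_{12,n}$ are unirational, for $n\ge1$ up to the
values in the first row below. (In genus $8$ we quote the bound of their abstract
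and Section~3, which is larger than the one in their introduction.) The next two
rows are taken from Keneshlou and Tanturri \cite{KT}, who give the sources.
\begin{center}
\smallskip
\begin{tabular}{|l|c|c|c|c|}
\hline
$g$ & 6 & 8 & 10 & 12\\ \hline
bound on $n$ in \cite{BCF} & 8 & 11 & 3 & 1\\ \hline
$\M_{g,n}$ is unirational for $n\le$ & 15 & 11 & 5 & 4\\ \hline
$\kappa(\overline{\M}_{g,n})\ge0$ for $n\ge$ & 16 & 14 & 10 & 10\\ \hline
\end{tabular}
\smallskip
\end{center}
The proofs in \cite{BCF} use five constructions: del Pezzo quintics, nodal plane
septics, singular curves on a quadric, Segre's plane models, and Verra's liaison
in $\PP^6$ \cite{Ve}. Two will suffice here, and both involve only smooth curves.

\begin{thmA}
If $1\le n\le15$, then $\M_{6,n}$ is rational.
\end{thmA}

We start from the del Pezzo quintic, as Shepherd-Barron \cite{SB} does for $n=0$
and \cite{BCF} does for $n=1$. The only further step is to project the surface
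from its tangent plane at the first marked point. This projection is the
classical way to rationalize a del Pezzo quintic over a non-closed field. Here it
handles all the remaining points at once.

\begin{thmB}
If $g=8$ and $1\le n\le13$, or if $g\in\{10,12\}$ and $1\le n\le3$, then
$\M_{g,n}$ is unirational.
\end{thmB}

In all three genera the curve is the degeneracy locus of a map
$\varphi\colon\cO^k\to F$ of bundles on $\PP^3$. These models are due to Chang and
Ran \cite{CR}, after Sernesi's work in genus $12$ \cite{Se}. The closest treatment
to ours is that of Anghel, Coand\u a and Manolache \cite{ACM}, who reprove the
unirationality of $\M_g$ in these genera by showing that $F$ is globally
generated. We follow that plan, but replace their auxiliary curves on quadric and
cubic surfaces by a count of parameters. To mark a point $p$, we prescribe the
line $\ker\varphi(p)$ along with $p$. This makes the condition on $\varphi$ linear.

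No earlier unirationality theorem, no Brill--Noether or maximal rank theorem, and
no computer calculation is used. We have not found in the literature the
rationality of $\M_{6,n}$ for $9\le n\le15$, or the unirationality of $\M_{8,12}$
and $\M_{8,13}$.

\subsection*{Notation}
The ground field is $\C$, and $\approx$ stands for birational equivalence. The
bundle of lines in a vector bundle $\cE$ is $\PP(\cE)$, and $\cE_p$ is the fibre of
$\cE$ at $p$. The structure, tangent and cotangent sheaves of $\PP^3$ are $\cO$,
$T$ and $\Omega$. Its coordinate ring is $R=\bigoplus R_j$, and $V:=R_1$. Standard
facts on cohomology and base change are used as in \cite{Ha}.

\section{The rationality of $\M_{6,n}$ for $1\le n\le15$}

Let $S\subset\PP^5$ be the smooth del Pezzo quintic, that is, the anticanonical
model of the plane blown up at four general points. It is unique up to
projectivities, $h^0(\cO_S(2))=16$, and $G:=\Aut(S)\cong\mathfrak S_5$. We need one
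classical fact: \emph{a general canonical curve of genus $6$ lies on exactly one
smooth del Pezzo quintic, and is a quadric section of it} (see \cite{SB}).

Isomorphisms of canonical curves are projectivities. Hence there is a dense
$G$-invariant open set $U\subset|\cO_S(2)|$ of smooth curves, dominating $\M_6$,
such that every isomorphism between members of $U$ is induced by an element of
$G$. The variety
\[
X_n:=\{(C,p_1,\dots,p_n)\mid C\in U,\ p_i\in C\text{ distinct}\}
\]
is irreducible, and the non-empty fibres of the dominant map $X_n\to\M_{6,n}$ are
the $G$-orbits. So $\M_{6,n}\approx X_n/G$.

We use the no-name lemma in the following form.

\begin{lemma}\label{noname}
Let $G$ act faithfully on an irreducible variety $B$, and let $\cE$ be a
$G$-linearized bundle of rank $r\ge1$ on a dense invariant open subset. Then
$\PP(\cE)\approx B\times\PP^{r-1}$, equivariantly and over $B$, with $G$ acting
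trivially on $\PP^{r-1}$.
\end{lemma}

\begin{proof}
The extension $\C(B)/\C(B)^G$ is Galois with group $G$, and $G$ acts semilinearly
on the $\C(B)$-vector space of rational sections of $\cE$. By Galois descent this
space has an invariant basis, which gives the required trivialization.
\end{proof}

\begin{lemma}\label{tangent}
There is an equivariant equivalence $S^n\approx S\times(\PP^2)^{n-1}$, with $G$
acting trivially on $(\PP^2)^{n-1}$.
\end{lemma}

\begin{proof}
For general $p\in S$, let $W_p\subset H^0(\omega_S^{-1})$ be the space of sections
vanishing doubly at $p$. In the plane, these are the cubics through the four base
points which are singular at $p$. The quadratic transformation centred at $p$ and
two of the base points turns them into the conics through three non-collinear
points. Thus $\dim W_p=3$, and $S\dashrightarrow\PP(W_p^\vee)$ is birational.

The spaces $W_p$ form a linearized bundle $W$ on an invariant open subset of $S$.
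By Lemma~\ref{noname}, $S\times S\approx\PP(W^\vee)\approx S\times\PP^2$,
equivariantly and over the first factor. Apply this to each pair $(p_1,p_i)$ with
$i\ge2$.
\end{proof}

\begin{thmA}
If $1\le n\le15$, then $\M_{6,n}$ is rational.
\end{thmA}

\begin{proof}
The sections of $\cO_S(2)=\omega_S^{-2}$ restrict to a $15$-dimensional space on a
curve $C\in U$. So $n$ general points of $C$ impose independent conditions on them.
Over the non-empty invariant open subset of $S^n$ where the conditions are
independent, the sections vanishing at $p_1,\dots,p_n$ form a linearized bundle
$\cE$ of rank $16-n$. The irreducible varieties $X_n$ and $\PP(\cE)$ have a
non-empty open subset in common. The two lemmas now give
\[
\M_{6,n}\approx\PP(\cE)/G\approx(S^n/G)\times\PP^{15-n}
\approx(S/G)\times(\PP^2)^{n-1}\times\PP^{15-n}.
\]
The surface $S/G$ is unirational, hence rational by Castelnuovo's theorem.
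\end{proof}

\section{A family of space curves dominating $\M_g$ for $g=8,10,12$}

Attach to $g$ the following integers.
\[
\begin{array}{c|ccccc}
g&a&b&c&k&d\\ \hline
8&1&4&0&2&9\\
10&3&8&2&2&11\\
12&3&7&0&3&12
\end{array}
\]
Let $A$ be a general $a\times b$ matrix of linear forms on $\PP^3$. Since
$b-a+1>3$, it has rank $a$ everywhere, and defines a vector bundle $E$ by
\[
0\to E\to\cO^b\xrightarrow{A}\cO(1)^a\to0.
\]
Let $Q$ be the graded module presented by $A$, so that
$Q_j=\coker(R_{j-1}^b\to R_j^a)$. For $g=8$ we have $E=\Omega(1)$ and $Q_1=Q_2=0$.

\begin{lemma}\label{count}
\textup{(i)} If $g=12$, then $\dim Q_2\le2$, and $xQ_1=Q_2$ for all
$x\in V\setminus\{0\}$.

\textup{(ii)} If $g=10$, then $Q_2=0$ and $h^0(E(1))=2$, and a non-zero section of
$E(1)$ vanishes nowhere.
\end{lemma}

\begin{proof}
For a non-zero functional $\lambda$ on $R_2^3$, let
$K_\lambda:=\{x\in V\mid\lambda(xV^3)=0\}$ and $r:=4-\dim K_\lambda$. Then $\lambda$
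is a triple of symmetric bilinear forms on $V/K_\lambda$. Up to scalars, the
functionals with $r=1,2,3,4$ therefore depend on
\[
r(4-r)+3\tbinom{r+1}2-1=5,\ 12,\ 20,\ 29
\]
parameters. Now $\lambda\in Q_2^\vee$ if and only if each column of $A$ is killed
by the $r$-dimensional space of functionals $\lambda(x\,\cdot\,)$, $x\in V$. These
are $br$ independent linear conditions on $A$.

For $b=7$ the numbers of conditions are $7,14,21,28$. So for general $A$ only $r=4$
occurs, and $\dim\PP(Q_2^\vee)\le29-28$. A non-zero $\lambda\in Q_2^\vee$ killing
$xQ_1$ would have $x\in K_\lambda=0$. This proves (i).

For $b=8$ the numbers are $8,16,24,32$, so $Q_2=0$ and $h^0(E(1))=32-30=2$. A
section of $E(1)$ is a vector $\sigma\in V^8$ with $A\sigma=0$. If $\sigma\ne0$
vanishes at a point, its entries span a subspace $V'\subset V$ of dimension
$s=1,2$ or $3$. Up to scalars, such vectors depend on $s(12-s)-1=10,19,26$
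parameters, whereas $A\sigma=0$ imposes $3\dim(V'\cdot V)=12,21,27$ conditions on
$A$. So none of them occurs for general $A$.
\end{proof}

\begin{proposition}\label{gg}
The bundle $E(2)$ is globally generated, and $H^1(E(2))=0$.
\end{proposition}

\begin{proof}
It is enough to show that $H^1(E(2)\otimes\cI_p)=0$ for every $p\in\PP^3$. This
group is the cokernel of $A\colon(V_pR_1)^b\to(V_pR_2)^a$, where $V_p$ is the space
of linear forms vanishing at $p$.

Let $\lambda$ be a functional on $R_3^a$ killing the image. For $x\in V_p$, the
functional $\lambda_x:=\lambda(x\,\cdot\,)$ lies in $Q_2^\vee$. Since
$\dim V_p=3>\dim Q_2$, there is a non-zero $y\in V_p$ with $\lambda_y=0$. Then
$\lambda_x(ym)=\lambda_y(xm)=0$ for all $m\in Q_1$. In each genus $yQ_1=Q_2$, so
every $\lambda_x$ is zero. Hence $\lambda$ kills $(V_pR_2)^a$.
\end{proof}

Put $F:=E(2)$ for $g=8,12$. For $g=10$, let $F$ be the quotient of $E(2)$ by
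$H^0(E(1))\otimes\cO(1)\cong\cO(1)^2$, which is a subbundle by
Lemma~\ref{count}(ii). In each case $F=E(2)/\cO(1)^c$ is globally generated, of
rank $k+1$ and determinant $\cO(5)$, with $h^0(F)=10b-20a-4c$. Let $\cA$ be a dense
open set of matrices for which all of the above holds. The spaces $\Hom(\cO^k,F)$
form a vector bundle over $\cA$.

The Bertini theorem for degeneracy loci \cite{Ot} states that, for a globally
generated bundle $F$ of rank $k+1$ on a smooth threefold, a general map
$\varphi\colon\cO^k\to F$ has rank at least $k-1$ everywhere, and its degeneracy
scheme $C$ is empty or a smooth curve. Let $Y$ be a dense open set of pairs
$(A,\varphi)$ with these properties. For each of them we have the Hilbert--Burch
sequence
\begin{equation}\label{HB}
0\to\cO^k\xrightarrow{\varphi}F\to\cI_C(5)\to0.
\end{equation}

\begin{proposition}\label{curve}
The scheme $C$ is a connected curve of genus $g$ and degree $d$. Moreover
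$H^0(\cO_C(1))=V$, $h^1(\cO_C(1))=k$ and $H^1(T|_C)=0$.
\end{proposition}

\begin{proof}
Recall that line bundles on $\PP^3$ have no $H^1$ and no $H^2$. Hence the kernel of
$E(-3)\to F(-5)\to\cI_C$ splits as $\cO(-5)^k\oplus\cO(-4)^c$, and the map
$E(-3)\to\cI_C\subset\cO$ extends to a map $\psi\colon\cO(-3)^b\to\cO$. We obtain
an exact sequence
\begin{equation}\label{res}
0\to\cO(-5)^k\oplus\cO(-4)^c\xrightarrow{\beta}\cO(-3)^b
\xrightarrow{(A,\psi)}\cO(-2)^a\oplus\cO\to\cO_C\to0.
\end{equation}
For the same reason, the sections of its twists form a free resolution of the
$R$-module $\Gamma:=\bigoplus_jH^0(\cO_C(j))$. Thus $h^0(\cO_C)=1$ and
$H^0(\cO_C(1))=V$. For $j\ge0$ the sequence also gives
\[
H^1(\cO_C(j))\cong H^3\big(\cO(j-5)^k\oplus\cO(j-4)^c\big).
\]
So the genus is $4k+c=g$, and $h^1(\cO_C(1))=k$. By Riemann--Roch the degree is
$g+3-k=d$.

Finally, tensor \eqref{res} with $T$. By Bott's formula the groups $H^1(T)$,
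$H^1(T(-2))$, $H^2(T(-3))$, $H^3(T(-4))$ and $H^3(T(-5))$ vanish, and therefore so
does $H^1(T|_C)$.
\end{proof}

\begin{proposition}\label{dom}
The map $Y\to\M_g$ is dominant.
\end{proposition}

\begin{proof}
Fix $(A,\varphi)\in Y$, with curve $C$ and normal bundle $N$. Since $H^1(T|_C)=0$,
we have $H^1(N)=0$, and the Kodaira--Spencer map $H^0(N)\to H^1(T_C)$ is onto. So
the Hilbert scheme is smooth at $[C]$, and every neighbourhood of $[C]$ dominates
$\M_g$. It remains to see that all curves $C'$ near $C$ come from $Y$.

The numbers $h^0(\cO_{C'}(j))$ are constant near $[C]$. This is clear for $j\le0$.
For $j=1$ it follows from semicontinuity, because $C'$ spans $\PP^3$, and for
$j\ge2$ from $2d>2g-2$. Let $\Lambda$ be the local ring of the Hilbert scheme at
$[C]$, and $\mathcal C$ the universal curve over it. By Grauert's theorem, the
module $\bigoplus_jH^0(\cO_{\mathcal C}(j))$ is finite and free over $\Lambda$ in
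each degree, and reduces to $\Gamma$ at the closed point. By Nakayama's lemma,
generators of $\Gamma$ lift to generators of this module. Their module of relations
is again free over $\Lambda$ in each degree, and reduces to the module of relations
of $\Gamma$. Repeating the argument, we lift the whole resolution. Thus
\eqref{res} extends to a family of resolutions of the sheaves $\cO_{C'}$, with maps
$\beta'$ and $(A',\psi')$.

Near $[C]$ we have $A'\in\cA$; call its bundles $E'$ and $F'$. As $A'\beta'=0$, the
columns of $\beta'$ are $k$ sections of $E'(2)$ and $c$ sections of $E'(1)$, and the
latter remain independent. So $\beta'$ induces $\varphi'\colon\cO^k\to F'$, and
$(A',\varphi')\in Y$ near $[C]$. The map $\varphi'$ drops rank exactly where
$\beta'$ does. This happens exactly on $C'$, since $\cO_{C'}$ has projective
dimension $2$ along $C'$ and vanishes elsewhere.
\end{proof}

We now mark points. For $p\in C$ let $\ell_p\subset\C^k$ be the line
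$\ker\varphi(p)$. The dual of \eqref{HB} is
\begin{equation}\label{dual}
0\to\cO(-5)\to F^\vee\to\cO^k\to M\to0,\qquad
M:=\mathcal Ext^2(\cO_C,\cO(-5))\cong\omega_C(-1),
\end{equation}
and $M_p=\ell_p^\vee$. Since $H^0(F^\vee)\subset H^0(E^\vee(-2))=0$, the $k$
sections of $M$ in \eqref{dual} are independent. In other words, the lines
$\ell_p$ span $\C^k$. The variety
\[
Y_n:=\{(A,\varphi,p_1,\dots,p_n)\mid(A,\varphi)\in Y,\ p_i\in C\text{ distinct}\}
\]
is irreducible, and dominates $\M_{g,n}$ by Proposition~\ref{dom}. Recording $A$,
the points $p_i$ and the lines $\ell_i:=\ell_{p_i}$ gives a morphism
\[
\pi\colon Y_n\to B_n:=\cA\times(\PP^3\times\PP^{k-1})^n.
\]
Each point of $B_n$ determines a linear evaluation map
\[
e\colon\Hom(\cO^k,F)\to\bigoplus_{i=1}^n\Hom(\ell_i,F_{p_i}).
\]

\begin{lemma}\label{mark}
If $e$ is onto at some point of $\pi(Y_n)$, then $\pi$ is dominant and $\M_{g,m}$
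is unirational for all $m\le n$. This is the case for $n=k$.
\end{lemma}

\begin{proof}
Over the open subset $B'\subset B_n$ where $e$ is onto, the kernels of $e$ form a
vector bundle. The non-empty set $\pi^{-1}(B')$ is the open subset of this bundle
where $(A,\varphi)\in Y$ and the $p_i$ are distinct. So $\pi$ is dominant and $Y_n$
is rational. Moreover $Y_n$ dominates $\M_{g,m}$ for $m\le n$.

If $n=k$, choose points whose lines span $\C^k$, and a basis of $\C^k$ along these
lines. Then $e$ is the direct sum of the maps $H^0(F)\to F_{p_i}$, which are onto
because $F$ is globally generated.
\end{proof}

\section{The unirationality of $\M_{8,n}$ for $1\le n\le13$}

Let $g=8$ and fix $(A,\varphi)\in Y$. Here $F=\Omega(3)$, the bundle $L:=\cO_C(1)$
has degree $9$, and $|M|$ is a base point free pencil of degree $5$, with
$L\otimes M\cong\omega_C$. The next statement is of the kind proved for general
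curves by Larson \cite{La}. In our case the pencil gives it directly.

\begin{proposition}\label{theta}
If $\eta$ is a general line bundle of degree $10$ on $C$, then
$H^1(C,\Omega(1)\otimes\eta)=0$.
\end{proposition}

\begin{proof}
By semicontinuity it is enough to treat $\eta=M^{\otimes2}$. By the Euler sequence,
we must show that $H^1(M^{\otimes2})=0$ and that
$V\otimes H^0(M^{\otimes2})\to H^0(\omega_C\otimes M)$ is onto.

The kernel of $V\otimes H^0(M)\to H^0(\omega_C)$ is
$H^0(\Omega\otimes\omega_C)=H^1(T|_C)^\vee=0$. Both spaces have dimension $8$, so
this map is bijective. By the base point free pencil trick, the kernel of
$H^0(\xi)\otimes H^0(M)\to H^0(\xi\otimes M)$ is $H^0(\xi\otimes M^{-1})$ for any
line bundle $\xi$. Taking $\xi=L$, we get
$h^1(M^{\otimes2})=h^0(L\otimes M^{-1})=0$. Taking $\xi=\omega_C$, we get a map of
rank $16-4=12=h^0(\omega_C\otimes M)$. Hence
\[
V\cdot H^0(M)\cdot H^0(M)=H^0(\omega_C)\cdot H^0(M)=H^0(\omega_C\otimes M).\qedhere
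\]
\end{proof}

\begin{thmBa}
If $1\le n\le13$, then $\M_{8,n}$ is unirational.
\end{thmBa}

\begin{proof}
Let $D=p_1+\dots+p_{13}$ be a sum of general points of $C$. The map $e$ is the
composition
\[
H^0(F)^2\to H^0(C,F\otimes M)\to H^0(D,F\otimes M).
\]
The first arrow is onto: tensor \eqref{dual} with $F$, and use
$H^1(F\otimes F^\vee)=H^1(\Omega\otimes T)=0$ and $H^2(F(-5))=H^2(\Omega(-2))=0$.
Both vanishings follow from the Euler sequence.

For the second arrow, write $F\otimes M(-D)=\Omega(1)\otimes\eta$ with
$\eta:=L^{\otimes2}\otimes M(-D)$. This line bundle has degree $18+5-13=10$, and it
is general because $13\ge g$. By Proposition~\ref{theta} the second arrow is onto
as well, and Lemma~\ref{mark} applies.
\end{proof}

\section{The unirationality of $\M_{10,n}$ and $\M_{12,n}$ for $1\le n\le3$}

Lemma~\ref{mark} already gives three points in genus $12$ and two in genus $10$.
The third point in genus $10$ comes from the following lemma.

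\begin{lemma}\label{two}
If $g=10$ and $(A,p,q)\in\cA\times\PP^3\times\PP^3$ is general, then
$H^0(F)\to F_p\oplus F_q$ is onto.
\end{lemma}

\begin{proof}
In suitable coordinates the ideal of $\{p,q\}$ is $I=(x,y,zw)$. Since $F$ is a
quotient of $E(2)$, it is enough to show that
\[
H^1(E(2)\otimes\cI_{\{p,q\}})=\coker(A\colon I_2^8\to I_3^3)
\]
vanishes. The image of $A$ contains $xR_2^3+yR_2^3$, because $Q_2=0$. It also
contains $zw$ times each column of $A$. The eight general columns span $V^3$ modulo
the $6$-dimensional space $x\C^3+y\C^3$. So the image contains $zwV^3$ too, and is
all of $I_3^3$.
\end{proof}

\begin{thmBb}
If $1\le n\le3$, then $\M_{10,n}$ and $\M_{12,n}$ are unirational.
\end{thmBb}

\begin{proof}
For $g=12$ this is the case $n=k=3$ of Lemma~\ref{mark}.

For $g=10$ the same lemma shows that $Y_2\to B_2$ is dominant. Hence, at a general
point of $Y_3$, the triple $(A,p_1,p_3)$ is general and the lines
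$\ell_1,\ell_2,\ell_3$ are distinct. Choose a basis $v_1,v_2$ of $\C^2$ such that
they are spanned by $v_1$, $v_2$ and $v_1+v_2$. For $s_1,s_2\in H^0(F)$ we then have
\[
e(s_1,s_2)=\big(s_1(p_1),\ s_2(p_2),\ s_1(p_3)+s_2(p_3)\big).
\]
Choose $s_2$ to give the second entry any prescribed value. By Lemma~\ref{two},
$s_1$ can then be chosen to give the other two entries any prescribed values. So
$e$ is onto, and Lemma~\ref{mark} applies.
\end{proof}

\begin{comments}
By the last row of the table in the introduction, the bound $13$ in genus $8$
cannot be raised, and neither can the bound $15$ in Theorem~A. In genus $10$ and
$12$ our bounds cover those of \cite{BCF}, but not the later ones in the table. The
cases $\M_{12,n}$ with $2\le n\le4$ are due to \cite{KT}, where they are proved by
liaison and a computer check.
\end{comments}

\begin{thebibliography}{B--C--F}

\bibitem[A--C--M]{ACM} C. Anghel, I. Coand\u a, N. Manolache, \emph{On the vector
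bundles from Chang and Ran's proof of the unirationality of $\M_g$, $g\le13$},
arXiv:1711.06060.

\bibitem[B--C--F]{BCF} E. Ballico, G. Casnati, C. Fontanari, \emph{On the birational
geometry of moduli spaces of pointed curves}, arXiv:math/0701475.

\bibitem[C--F]{CF} G. Casnati, C. Fontanari, \emph{On the rationality of moduli
spaces of pointed curves}, arXiv:math/0504249.

\bibitem[C--R]{CR} M.-C. Chang, Z. Ran, \emph{Unirationality of the moduli spaces of
curves of genus $11$, $13$ (and $12$)}, Invent. Math. \textbf{76} (1984), 41--54.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[K--T]{KT} H. Keneshlou, F. Tanturri, \emph{On the unirationality of moduli
spaces of pointed curves}, arXiv:2003.07888.

\bibitem[La]{La} E. Larson, \emph{Interpolation for restricted tangent bundles of
general curves}, Algebra Number Theory \textbf{10} (2016), 931--938.

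\bibitem[Lg]{Lg} A. Logan, \emph{The Kodaira dimension of moduli spaces of curves
with marked points}, Amer. J. Math. \textbf{125} (2003), 105--138.

\bibitem[Ot]{Ot} G. Ottaviani, \emph{Variet\`a proiettive di codimensione piccola},
INdAM lecture notes, Aracne, Rome, 1995.

\bibitem[Se]{Se} E. Sernesi, \emph{L'unirazionalit\`a della variet\`a dei moduli
delle curve di genere dodici}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{8} (1981),
405--439.

\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the
rationality of $M_6$}, Compositio Math. \textbf{70} (1989), 13--25.

\bibitem[Ve]{Ve} A. Verra, \emph{The unirationality of the moduli space of curves of
genus $\le14$}, arXiv:math/0402032.

\end{thebibliography}
\end{document}
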